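\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\m}{\mathfrak m}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title[Involutory automorphisms whose fixed points commute]{Profinite groups with an involutory automorphism\\ whose fixed points commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Profinite groups; automorphism; pro-$p$ identity; linear group}
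\subjclass[2020]{Primary 20E18, 20E36; Secondary 20D15, 20D45, 20H25}

\begin{abstract}
Let $p$ be an odd prime, and $G$ a pro-$p$ group with an automorphism $\f$ of order $2$ whose fixed points commute. Such a group need not be soluble, as congruence subgroups of $\SL_2$ show. We prove that these are essentially the only source of insolubility: $[G,\f]$ has a normal subgroup of nilpotency class at most $6$ with quotient a section of a Cartesian product of such congruence subgroups. If $[G,\f]$ is finitely generated, then it is an extension of a nilpotent group by a subgroup of a finite product of groups $\PGL_2$ over fields.

It follows that all these groups $G$ satisfy a common pro-$p$ identity. In particular, a profinite group with a coprime fixed-point-free four-group of automorphisms has no non-abelian free pro-$p$ subgroups.
\end{abstract}
\maketitle

\section{Introduction}\label{s-0}

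A continuous automorphism $\f$ of finite order of a profinite group $G$ is called \textit{coprime} if $G$ is an inverse limit of finite groups of orders coprime to $|\f|$. The fixed-point subgroup $C_G(\f)$ then has a strong influence on $G$. If $|\f|$ is a prime and $C_G(\f)=1$, then $G$ is nilpotent of class bounded in terms of $|\f|$, by the theorems of Thompson \cite{tho} and Higman \cite{hig}. Acciarri, Khukhro, and Shumyatsky \cite{aks} obtained local nilpotency when the fixed points are only assumed to be right Engel; see \cite{ma-sh} for automorphisms of composite order. With a left Engel condition the known conclusion is weaker. (An element $g$ has a finite left Engel sink if there is a finite set that contains, for each $x$, all sufficiently long commutators $[x,g,\dots,g]$.)

\begin{theorem}[{Khukhro--Shumyatsky \cite{ks}}]\label{t-ks}
If all fixed points of a coprime automorphism of prime order of a profinite group $G$ have finite left Engel sinks, then $G$ is virtually pronilpotent-by-nilpotent.
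\end{theorem}

The proof passes to an open subgroup in which $C_G(\f)$ is locally nilpotent and then bounds the pronilpotent length. It says nothing about the pronilpotent factor, and an example in \cite{ks}, with $|\f|=2$ and $C_G(\f)$ abelian, shows that this factor need not be virtually locally nilpotent. This leads to a basic question: what does an identity satisfied by $C_G(\f)$ imply for a \textit{pro-$p$} group~$G$?

For Lie algebras there is a general answer. By the theorem of Bahturin and Zaicev \cite{ba-za}, a polynomial identity of the fixed-point subalgebra implies a polynomial identity of the whole algebra. But an identity of the associated Lie algebra does not lift to the group. For instance, the Lie algebra of the Nottingham group satisfies one, while the group contains non-abelian free pro-$p$ subgroups \cite{cam}.

In this paper we answer the question in its first case, where $|\f|=2$ and $C_G(\f)$ is abelian. This case goes back to Kov\'acs and Wall \cite{ko-wa}, who proved that a finite group of odd order with such an automorphism has nilpotent derived subgroup. It includes the groups with a fixed-point-free four-group of automorphisms studied by Bauman \cite{bau}. The derived length is unbounded here (Example~\ref{ex-1}), and later results such as those of Shumyatsky \cite{shu} give bounds that involve the derived length or the rank as a parameter. To my knowledge, no description of these groups without such a parameter was known.

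For a complete local ring $S$ with residue field $\F_p$, let $\SL_2^1(S)$ be the kernel of the map $\SL_2(S)\to\SL_2(\F_p)$.

\begin{definition*}
A pro-$p$ group is \textit{of type $\SL_2$} if it is a continuous homomorphic image of a closed subgroup of a Cartesian product of groups of the form $\SL_2^1(\Z_p[[t_1,\dots,t_n]])$.
\end{definition*}

Note that $G/[G,\f]$ is abelian when $C_G(\f)$ is, so it is $[G,\f]$ that has to be described. The main result is the following.

\begin{theorem}\label{t-main}
Let $p$ be an odd prime, and let $G$ be a pro-$p$ group admitting an automorphism $\f$ of order $2$ such that $C_G(\f)$ is abelian. Then $[G,\f]$ has a characteristic subgroup $N$, nilpotent of class at most $6$, such that $[G,\f]/N$ is of type $\SL_2$.
\end{theorem}

The theorem applies in particular to finite $p$-groups, and the bound depends neither on $p$ nor on the number of generators. For finitely generated groups we obtain an actual linear representation.

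\begin{theorem}\label{t-lin}
Under the hypotheses of Theorem~\ref{t-main}, suppose that $[G,\f]$ is finitely generated. Then $G$ has a closed nilpotent normal subgroup $N\leq [G,\f]$ such that $[G,\f]/N$ embeds in $\PGL_2(K_1)\times\dots\times\PGL_2(K_r)$ for some fields $K_1,\dots,K_r$.
\end{theorem}

A \textit{pro-$p$ identity} of a pro-$p$ group $G$ is a non-trivial element of the free pro-$p$ group $F_2$ of rank $2$ that vanishes under all continuous homomorphisms $F_2\to G$. Zubkov \cite{zub} proved that for odd $p$ the groups $\SL_2^1(S)$ have a common pro-$p$ identity; see \cite{be-ze,lu-sh} for further work on matrices of degree $2$. Combining his theorem with Theorem~\ref{t-main}, we extend it from matrix groups to all groups with an automorphism as above. This is a group analogue of the Bahturin--Zaicev theorem in the case at hand.

\begin{corollary}\label{c-id}
For every odd prime $p$ there is a pro-$p$ identity that holds in all pro-$p$ groups admitting an automorphism of order $2$ with abelian fixed-point subgroup.
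\end{corollary}

\begin{corollary}\label{c-prof}
Suppose that a profinite group $G$ admits a coprime automorphism of order $2$ with abelian fixed-point subgroup, or a coprime fixed-point-free four-group of automorphisms. Then $G''$ is pronilpotent and has a characteristic subgroup $N$, nilpotent of class at most $6$, such that all Sylow subgroups of $G''/N$ are of type $\SL_2$. Moreover, $G$ has no non-abelian free pro-$p$ subgroups for any $p$.
\end{corollary}

\begin{corollary}\label{c-ji}
Under the hypotheses of Theorem~\ref{t-main}, if $G$ is just infinite, then either $G$ is virtually abelian, or an open subgroup of $G$ embeds in $\PGL_2(K)$ for some field $K$.
\end{corollary}

The general question is not solved here: automorphisms of odd prime order and non-abelian fixed-point subgroups are not covered. For automorphisms of odd prime order $q$, Corollary~\ref{c-id} would already contain the analogue of Zubkov's theorem in degree $q$ (Example~\ref{ex-3}).

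The proofs do not use Lie rings. Instead, a commutative ring and a quadratic form over it are constructed from the group algebra of $G$, in such a way that $\f$ acts as a reflection up to sign. The ring is commutative by the anti-automorphism argument that Gelfand \cite{gel} used for spherical functions. The key step is to show that all elementary skew-symmetric operators on the hyperplane of this reflection are realized by fixed points of $\f$. The fixed points used for this are analogues of the holonomy of a triangle in a symmetric space. Since they commute, the form has rank at most~$3$.

Section~\ref{s-p} contains preliminaries. The quadratic form is studied in \S\,\ref{s-q}, the results above are proved in \S\,\ref{s-t}, and \S\,\ref{s-e} gives examples.

\section{Preliminaries}\label{s-p}

Subgroups are closed, homomorphisms of profinite groups and rings are continuous, and generation is topological. For standard facts on profinite groups and completed group algebras see \cite{rib-zal}. Throughout, $p$ is an odd prime. Every element $g$ of a pro-$p$ group then has a unique square root $g^{1/2}$, which lies in $\langle g\rangle$.

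Let $\f$ be an automorphism of a pro-$p$ group $G$ with $\f^2=1$. We write
$$
\Gamma=G\langle\f\rangle,\qquad C=C_G(\f),\qquad I=\{y\in G\mid y^\f=y^{-1}\},\qquad D=[G,\f].
$$
By coprimeness, the fixed points of $\f$ in any $\f$-invariant section $A/B$ are the images of the elements of $C\cap A$. The following decomposition is well known.

\begin{lemma}\label{l-polar}
Every $g\in G$ can be written as $g=yz$ with $y\in I$ and $z\in C$. The subgroup $D$ is generated by $I$, and $G=DC$.
\end{lemma}

\begin{proof}
The element $g(g^\f)^{-1}$ belongs to $I$, and hence so does its square root $y$. For $z=y^{-1}g$ we have $z^\f=yg^\f=y\cdot y^{-2}g=z$. All commutators $g^{-1}g^\f$ lie in $I$, and every $y\in I$ is such a commutator, with $g=y^{-1/2}$.
\end{proof}

By an \textit{abelian $\Gamma$-section} we mean an abelian quotient $A/B$, where $B\leq A\leq G$ and both $A$ and $B$ are normal in $\Gamma$.

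\begin{lemma}\label{l-nilp}
Let $N\leq G$ be a normal subgroup of $\Gamma$. If $[V,N,\dots,N]=1$, with $N$ repeated $k$ times, for every abelian $\Gamma$-section $V$, then $N$ is nilpotent of class at most $2k$.
\end{lemma}

\begin{proof}
Taking $V=\g_{k+1}(N)/\g_{2k+2}(N)$ we obtain $\g_{2k+1}(N)=\g_{2k+2}(N)$. Since $N$ is a pro-$p$ group, $\g_{2k+1}(N)=1$.
\end{proof}

The class of groups of type $\SL_2$ is closed under subgroups, quotients, and Cartesian products. Hence every pro-$p$ group $P$ has a smallest normal subgroup $P^\circ$ with quotient of type $\SL_2$. This subgroup is characteristic, and $Q^\circ\leq P^\circ$ whenever $Q\leq P$.

Let $\SO_3$ be the special orthogonal group of the sum of three squares. This form is isotropic over $\Z_p$, so $\SO_3\cong\PGL_2$ over $\Z_p$. For $S=\Z_p[[t_1,\dots,t_n]]$, the units congruent to $1$ modulo the maximal ideal have unique square roots of the same kind. Therefore the first congruence subgroup $\SO_3^1(S)$ is isomorphic to $\SL_2^1(S)$.

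We shall use three known theorems. The first is the second fundamental theorem of invariant theory for the orthogonal group of a plane.

\begin{theorem}[{\cite[\S\,5]{dc-pr}, see also \cite{kut}}]\label{t-sft}
Let $(x_{ij})$ be a generic symmetric $m\times m$ matrix. The kernel of the homomorphism
$$
\Z_p[x_{ij}]\to\Z_p[s_1,t_1,\dots,s_m,t_m],\qquad x_{ij}\mapsto s_is_j+t_it_j,
$$
is generated by the $3\times3$ minors of $(x_{ij})$.
\end{theorem}

Distinct homogeneous components are mapped to distinct degrees. So for the corresponding rings of power series the kernel is the closed ideal generated by these minors.

\begin{theorem}[{\cite{zub}}]\label{t-zub}
For odd $p$ there is a non-trivial element of $F_2$ that is a pro-$p$ identity of all the groups $\SL_2^1(\Z_p[[t_1,\dots,t_n]])$.
\end{theorem}

\begin{theorem}[{\cite{ko-wa}}]\label{t-kw}
If a finite group of odd order admits an automorphism of order $2$ with abelian fixed-point subgroup, then its derived subgroup is nilpotent.
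\end{theorem}

\section{The quadratic form}\label{s-q}

In this section $G$ is a pro-$p$ group, $\f^2=1$, and $C$ is abelian. In the completed group algebra $\Z_p[[\Gamma]]$ consider the idempotent $e=(1+\f)/2$, which commutes with $C$. Let $E$ be the quotient of $\Z_p[[\Gamma]]$ by the closed ideal generated by the elements $(z-1)e$ for $z\in C$. We keep the same letters for images in $E$, so that
\begin{equation}\label{e-z}
\f e=e\f=e\qquad\text{and}\qquad ze=ez=e\quad\text{for }z\in C.
\end{equation}

Every abelian $\Gamma$-section $V$ is a $\Z_p[[\Gamma]]$-module under conjugation. The subgroup $eV=C_V(\f)$ is covered by elements of $C$ and is therefore centralized by $C$. Thus, \textit{every abelian $\Gamma$-section is an $E$-module}.

The map $\g\mapsto\g^{-1}$ on $\Gamma$ extends to a continuous anti-automorphism $*$ of $\Z_p[[\Gamma]]$. It fixes $e$ and takes $(z-1)e$ to $(z^{-1}-1)e$, so it acts on $E$. Set
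$$
\Lambda=eEe,\qquad U=Ee,\qquad U^-=(1-e)Ee.
$$
The ring $\Lambda$ has identity element $e$, which we write as $1$ when it is used as a scalar.

\begin{lemma}\label{l-comm}
The map $*$ is trivial on $\Lambda$, and $\Lambda$ is commutative.
\end{lemma}

\begin{proof}
The ring $\Lambda$ is topologically spanned by the elements $ege$ with $g\in G$. Write $g=yz$ as in Lemma~\ref{l-polar}. By \eqref{e-z} we have $ege=eye$, and
$$
(eye)^*=ey^{-1}e=e\f y\f e=eye.
$$
So $*$ is trivial on $\Lambda$, and then $\lambda\mu=(\lambda\mu)^*=\mu^*\lambda^*=\mu\lambda$ for $\lambda,\mu\in\Lambda$.
\end{proof}

Let $J$ be the closed ideal of $E$ generated by $p$ and all $g-1$ for $g\in G$, and let $\m=eJe$. Since $G$ is a normal pro-$p$ subgroup of $\Gamma$, the image of $J$ in every finite continuous quotient of $E$ is nilpotent. Hence the elements of $\m$ are topologically nilpotent, and every element of $1+\m$ is a unit with a unique square root in $1+\m$. Congruences in $\Lambda$ are taken modulo $\m$.

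We regard $U$ as a right $\Lambda$-module and define
$$
(u,v)=u^*v\in\Lambda\qquad\text{for }u,v\in U.
$$
By Lemma~\ref{l-comm} this form is symmetric and $\Lambda$-bilinear. The group $\Gamma$ acts on $U$ by left multiplication; this action is $\Lambda$-linear and preserves the form. There is an orthogonal decomposition $U=e\Lambda\oplus U^-$. For $b,b'\in Ge$ we have $(b,b)=1$ and $(b,b')\equiv1$. For $b\in Ge$ put
$$
r_b=1-2bb^*\in E.
$$
This element acts on $U$ as the reflection $x\mapsto x-2b(b,x)$. In particular, $\f=-r_e$.

\begin{lemma}\label{l-refl}
If $y\in I$ and $b=y^{1/2}e$, then $y\f=-r_b$ and $(1+y)e=2b(e,b)$.
\end{lemma}

\begin{proof}
Let $h=y^{1/2}\in I$. Then $2bb^*-1=h(2e-1)h^{-1}=h\f h^{-1}=y\f$. Furthermore, $h^{-1}e=\f h\f e=\f he$, and so
$$
(1+y)e=h(h^{-1}+h)e=h(\f+1)he=2he\cdot ehe=2b(e,b).\eqno\qedhere
$$
\end{proof}

For $u,v\in U^-$ let $u\wedge v$ denote the $\Lambda$-linear operator $x\mapsto u(v,x)-v(u,x)$ on $U$. It is $\Lambda$-bilinear and alternating in $u,v$. The next lemma shows that these operators come from fixed points of $\f$.

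\begin{lemma}\label{l-hol}
Let $y_1,y_2\in I$, and let $b_i=y_i^{1/2}e$ and $u_i=(1-e)b_i$. There are an element $z\in C$ and a unit $\kappa\in\Lambda$ such that $z-z^{-1}$ acts on $U$ as $\kappa\,(u_1\wedge u_2)$.
\end{lemma}

\begin{proof}
Let $g=y_1y_2^{-1}=(y_1\f)(y_2\f)$; by Lemma~\ref{l-refl} its image in $E$ is $r_{b_1}r_{b_2}$. Write $g=yz$ with $y\in I$ and $z\in C$, and put $b=y^{1/2}e$ and $u=(1-e)b$.

We first express $u$ in terms of $u_1,u_2$. Since $ye=ge$, Lemma~\ref{l-refl} gives
$$
2b(e,b)=e+ge=2e-2b_1(b_1,e)-2b_2(b_2,e)+4b_1(b_1,b_2)(b_2,e).
$$
All the scalar products here are congruent to $1$. Multiplying on the left by $1-e$ we obtain
\begin{equation}\label{e-u}
u=u_1\alpha+u_2\beta,\qquad\text{where }\alpha\equiv1\text{ and }\beta\equiv-1.
\end{equation}

Next, $z=y^{-1}g=\f\cdot y\f\cdot g=r_e\,r_b\,r_{b_1}r_{b_2}$ in $E$. We have $z-1=(1-e)(z-1)(1-e)$ by \eqref{e-z}, and $(1-e)r_e=1-e$. Therefore
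\begin{align*}
z-1&=(1-e)(r_b\,r_{b_1}r_{b_2}-1)(1-e)\\
&=-2(uu^*+u_1u_1^*+u_2u_2^*)+u\lambda u_1^*+u_1\mu u_2^*+u\nu u_2^*,
\end{align*}
where
$$
\lambda=4(b,b_1)\equiv4,\qquad \mu=4(b_1,b_2)\equiv4,\qquad \nu=4(b,b_2)-8(b,b_1)(b_1,b_2)\equiv-4.
$$
Applying $*$ gives the corresponding expression for $z^{-1}-1$. After subtracting, we see that $z-z^{-1}$ acts on $U$ as
$$
\lambda\,(u\wedge u_1)+\mu\,(u_1\wedge u_2)+\nu\,(u\wedge u_2).
$$
By \eqref{e-u} this is $\kappa\,(u_1\wedge u_2)$ with $\kappa=-\lambda\beta+\mu+\nu\alpha\equiv4$. Since $p$ is odd, $\kappa$ is a unit.
\end{proof}

We can now bound the rank of the form. For elements $a_i,a_i'\in U^-$ let $\Delta(a_1,a_2,a_3;a_1',a_2',a_3')$ be the determinant of the matrix with entries $(a_i,a_j')$.

\begin{lemma}\label{l-rank}
The function $\Delta$ vanishes identically on $U^-$.
\end{lemma}

\begin{proof}
The module $U^-$ is topologically spanned by the elements $(1-e)ge$ with $g\in G$. By Lemma~\ref{l-polar} and \eqref{e-z}, each of them has the form $(1-e)y^{1/2}e$ for some $y\in I$. The group $C$ is abelian and acts $\Lambda$-linearly. Hence Lemma~\ref{l-hol}, together with bilinearity and continuity, shows that all the operators $u\wedge v$ with $u,v\in U^-$ commute with one another.

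A direct calculation gives
$$
[a\wedge v',\,a\wedge v]=(a,a)\,v\wedge v'-(a,v)\,a\wedge v'+(a,v')\,a\wedge v.
$$
Apply this operator to $x'\in U^-$ and take the scalar product with $x\in U^-$. Since
$$
\big(x,(u\wedge v)x'\big)=(x,u)(x',v)-(x,v)(x',u),
$$
the result is the expansion of $\Delta(a,x,x';a,v,v')$ along the first row. Thus
$$
\Delta(a,x,x';a,v,v')=0\qquad\text{for all }a,x,x',v,v'\in U^-.
$$
Linearizing in $a$, we find that $\Delta$ changes sign when its first and fourth arguments are interchanged. It also changes sign under the transpositions within each of the two triples. These transpositions generate the symmetric group of degree $6$, so $\Delta$ is skew-symmetric in all six arguments.

Interchanging the two triples is an odd permutation. But it only transposes the matrix, because the form is symmetric. Hence $\Delta=-\Delta$, and so $\Delta=0$.
\end{proof}

It remains to control the kernel of the action. For a closed ideal $\mathfrak a$ of $\Lambda$ put
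$$
N(\mathfrak a)=\{d\in D\mid (x,(d-1)x')\in\mathfrak a\text{ for all }x,x'\in U\}.
$$
This is the kernel of the action of $D$ on the quotient of $U$ by the $\Gamma$-invariant submodule $\{x\mid (x,U)\subseteq\mathfrak a\}$. So it is a closed normal subgroup of $\Gamma$.

\begin{lemma}\label{l-ker}
If $\mathfrak a^k=0$, then $N(\mathfrak a)$ is nilpotent of class at most $4k+2$. In particular, $N(0)$ is nilpotent of class at most $6$.
\end{lemma}

\begin{proof}
The closed ideal of $E$ generated by $e$ is topologically spanned by the elements $xy^*$ with $x,y\in U$. Modulo this ideal $\f=-1$ is central, so the ideal contains $d-1$ for every $d\in D$.

Let $n_1,\dots,n_{2k+1}\in N(\mathfrak a)$. Expanding the factors with odd indices, we see that $(n_1-1)\cdots(n_{2k+1}-1)$ lies in the closed span of products
$$
x_0y_0^*(n_2-1)x_1y_1^*(n_4-1)\cdots(n_{2k}-1)x_ky_k^*=x_0\Big(\prod_{i=1}^k\big(y_{i-1},(n_{2i}-1)x_i\big)\Big)y_k^*
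$$
with $x_i,y_i\in U$. These are zero, since $\mathfrak a^k=0$. Every abelian $\Gamma$-section is an $E$-module, so Lemma~\ref{l-nilp} applies with $2k+1$ in place of $k$.
\end{proof}

\section{Linear representations}\label{s-t}

We keep the notation of \S\,\ref{s-q} and suppose at first that $D$ is finitely generated. By Lemma~\ref{l-polar} and the Burnside basis theorem, $D$ is generated by finitely many elements $y_1,\dots,y_m\in I$. Write
$$
b_i=y_i^{1/2}e=ec_i+u_i,\qquad\text{where }c_i=(e,b_i)\text{ and }u_i\in U^-.
$$
Then $(u_i,u_j)=(b_i,b_j)-c_ic_j\in\m$, and $c_i$ is the square root of $1-(u_i,u_i)$ lying in $1+\m$. By Lemma~\ref{l-refl} we have $y_i=r_{b_i}r_e$ in $E$. Therefore the $\Lambda$-span of $e,u_1,\dots,u_m$, which is closed, is $D$-invariant. It contains $De=Ge$ and so is equal to $U$.

This action has a universal model. Let $T=\Z_p[[x_{ij}]]$, where $(x_{ij})$ is a generic symmetric $m\times m$ matrix. Let $L$ be the free $T$-module with basis $\xi_0,\xi_1,\dots,\xi_m$ and the symmetric form given by
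$$
(\xi_0,\xi_0)=1,\qquad (\xi_0,\xi_i)=0,\qquad (\xi_i,\xi_j)=x_{ij}\qquad\text{for }i,j\geq1.
$$
The vectors $\beta_i=\xi_0\sqrt{1-x_{ii}}+\xi_i$ satisfy $(\beta_i,\beta_i)=1$. Let $Y_i$ be the product $r_{\beta_i}r_{\xi_0}$ of the corresponding reflections. Modulo the maximal ideal of $T$, the map $Y_i$ sends $\xi_0$ to $\xi_0+2\xi_i$ and fixes the other basis vectors. Hence the $Y_i$ generate a pro-$p$ group. Thus the free pro-$p$ group $F$ with basis $f_1,\dots,f_m$ acts on $L$, with $f_i$ acting as $Y_i$.

We use two specializations of this model. In each of them the map of modules is semilinear and compatible with the forms, and it carries the reflections $r_{\xi_0},r_{\beta_i}$ to the reflections in the image vectors. So it is $F$-equivariant.

\begin{itemize}
\item[(a)] Map $T\to\Lambda$ by $x_{ij}\mapsto(u_i,u_j)$, and $L\to U$ by $\xi_0\mapsto e$, $\xi_i\mapsto u_i$. Here $F$ acts on $U$ through the epimorphism $\pi:F\to D$ given by $f_i\mapsto y_i$.
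\item[(b)] Map $T\to S=\Z_p[[s_1,t_1,\dots,s_m,t_m]]$ by $x_{ij}\mapsto s_is_j+t_it_j$, and $L\to S^3$ by $\xi_0\mapsto(1,0,0)$, $\xi_i\mapsto(0,s_i,t_i)$. Here $S^3$ carries the standard form, and $F$ acts on it through a homomorphism $\rho:F\to\SO_3^1(S)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t-main}]
We must show that $D^\circ$ is nilpotent of class at most $6$. Suppose first that $D$ is finitely generated, and let $f\in\ker\rho$. All the elements $(\xi_i,(f-1)\xi_j)\in T$, for $0\leq i,j\leq m$, vanish in the specialization (b). By Theorem~\ref{t-sft} they belong to the closed ideal generated by the $3\times3$ minors of $(x_{ij})$. By Lemma~\ref{l-rank} this ideal vanishes in the specialization (a). Since $e,u_1,\dots,u_m$ span $U$, we obtain $\pi(f)\in N(0)$.

Consequently, $D/N(0)$ is a homomorphic image of the subgroup $\rho(F)$ of $\SO_3^1(S)\cong\SL_2^1(S)$. Hence $D^\circ\leq N(0)$, and $N(0)$ is nilpotent of class at most $6$ by Lemma~\ref{l-ker}.

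In the general case, let $K$ be a $\f$-invariant open normal subgroup of $G$. The fixed points of $\f$ in $G/K$ commute, and $[G/K,\f]=DK/K$. The image of $D^\circ$ in $G/K$ is contained in $(DK/K)^\circ$. By the case already treated, $\g_7(D^\circ)\leq K$. Since these subgroups $K$ have trivial intersection, $\g_7(D^\circ)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lin}]
The ring $\Lambda$ is topologically spanned by the elements $(e,de)$ with $d\in D$. They are images of elements $(\xi_0,f\xi_0)$ of $T$, so the homomorphism $T\to\Lambda$ in (a) is surjective. Therefore $\Lambda$ is Noetherian and all its ideals are closed. Let $\mathfrak p_1,\dots,\mathfrak p_r$ be its minimal prime ideals. Their intersection is nilpotent, so the subgroup
$$
N=N(\mathfrak p_1)\cap\dots\cap N(\mathfrak p_r)=N(\mathfrak p_1\cap\dots\cap\mathfrak p_r)
$$
is nilpotent by Lemma~\ref{l-ker}.

Let $K_i$ be an algebraic closure of the field of fractions of $\Lambda/\mathfrak p_i$; its characteristic is $0$ or $p$. By Lemma~\ref{l-rank} the form on $U^-\otimes_\Lambda K_i$ has rank at most $2$. So the quotient $W_i$ of $U\otimes_\Lambda K_i$ by the radical of the form is a non-degenerate quadratic space of dimension at most $3$. The group $D$ acts on $W_i$ by isometries, with kernel $N(\mathfrak p_i)$. These isometries have determinant $1$, since every element of $D$ is a square. Thus $D/N(\mathfrak p_i)$ embeds in $\SO_3(K_i)\cong\PGL_2(K_i)$, and the theorem follows.
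\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-id}]
The identity $w$ given by Theorem~\ref{t-zub} holds in every group of type $\SL_2$. Choose two non-commuting elements $a,b$ in the derived subgroup of $F_2$. Subgroups of free pro-$p$ groups are free, so $a,b$ form a basis of the subgroup they generate, and $v=w(a,b)\ne1$. The normal closure $R$ of $v$ in $F_2$ is a non-abelian free pro-$p$ group, so we can choose $1\ne w_p\in\g_7(R)$.

Let $G$ be as in Theorem~\ref{t-main}. Any homomorphism $F_2\to G$ maps $a$ and $b$ into $G'\leq D$. Hence it maps $v$, and with it $R$, into the normal subgroup $D^\circ$. Since $\g_7(D^\circ)=1$, the image of $w_p$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-prof}]
Suppose that a four-group $\langle\f,\psi\rangle$ acts coprimely and fixed-point-freely. Then $\psi$ has no non-trivial fixed points in $C_G(\f)$, so it inverts this subgroup by Lemma~\ref{l-polar}, whose proof is valid for any coprime involution. Hence $C_G(\f)$ is abelian, and it is enough to consider the first hypothesis.

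By Theorem~\ref{t-kw} applied to finite quotients, $G'$ is pronilpotent. Let $P$ be its Sylow $p$-subgroup. Then $P'\leq[P,\f]$, so $(P')^\circ$ is nilpotent of class at most $6$ by Theorem~\ref{t-main}. (If $\f$ is trivial on $P$, then $P$ is abelian.) The Cartesian product $N$ of the subgroups $(P')^\circ$ over all $p$ is the required subgroup of $G''$.

If $H\leq G$ were a non-abelian free pro-$p$ group, then $H'\leq P$ would contain a copy of $F_2$. This contradicts Corollary~\ref{c-id}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-ji}]
A just infinite pro-$p$ group is finitely generated, and it is virtually abelian if it has a non-trivial nilpotent normal subgroup. Suppose that $G$ is not virtually abelian. Then $D\ne1$, so $D$ is open and finitely generated, and $N=1$ in the proof of Theorem~\ref{t-lin}. The normal subgroups $N(\mathfrak p_i)$ cannot all be open, so one of them is trivial. Then $D$ embeds in $\PGL_2(K_i)$.
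\end{proof}

\section{Examples}\label{s-e}

The following examples show the role of matrix groups in the results.

\begin{example}\label{ex-1}
Let $S$ be a complete Noetherian local ring with residue field $\F_p$, and let $G=\SL_2^1(S)$. Let $\f$ and $\psi$ be the automorphisms induced by conjugation by
$$
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Then $C_G(\f)$ consists of the diagonal matrices in $G$, and $\psi$ inverts them. So $C_G(\f)$ is abelian, and $\langle\f,\psi\rangle$ is a fixed-point-free four-group when $G\ne1$. For $S=\Z_p$ or $S=\F_p[[t]]$ the group $G$ is insoluble. Thus the factor of type $\SL_2$ cannot be omitted in Theorem~\ref{t-main} or in Corollary~\ref{c-prof}, and Corollary~\ref{c-id} contains Theorem~\ref{t-zub} as a special case.
\end{example}

\begin{example}\label{ex-2}
Let $G_k$ be the subgroup of $\SL_2^1(\F_p[t]/(t^k))$ generated by the two elementary matrices with off-diagonal entry $t$. The automorphism $\f$ of Example~\ref{ex-1} inverts both generators, so $G_k=[G_k,\f]$. Over $\F_p[t]$ these matrices generate the free product of two groups of order $p$, and hence the derived length of $G_k$ tends to infinity with $k$. On the other hand, finite $p$-subgroups of $\PGL_2(K)$ are abelian for odd $p$ and any field $K$. So the subgroup $N$ in Theorem~\ref{t-lin} must contain $G_k'$. Thus its class cannot be bounded, even for two generators, in contrast to Theorem~\ref{t-main}.
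\end{example}

\begin{example}\label{ex-3}
Let $q\ne p$ be a prime, and let $G$ be the first congruence subgroup of $\GL_q(\Z_p[[t_1,\dots,t_n]])$. Conjugation by the permutation matrix of a $q$-cycle is a coprime automorphism of order $q$. Its fixed points are circulant matrices, which commute. Hence an extension of Corollary~\ref{c-id} to automorphisms of order $q$ would give a pro-$p$ identity for matrices of degree $q$. See \cite{be-ze,lu-sh} for the history of that problem.
\end{example}

\begin{thebibliography}{99}

\bibitem{aks} C. Acciarri, E. I. Khukhro, and P. Shumyatsky, Profinite groups with an automorphism whose fixed points are right Engel, \emph{Proc. Amer. Math. Soc.} \textbf{147} (2019), 3691--3703.

\bibitem{ba-za} Yu. A. Bahturin and M. V. Zaicev, Identities of graded algebras, \emph{J. Algebra} \textbf{205} (1998), 1--12.

\bibitem{bau} S. F. Bauman, The Klein group as an automorphism group without fixed point, \emph{Pacific J. Math.} \textbf{18} (1966), 9--13.

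\bibitem{be-ze} D. El-Chai Ben-Ezra and E. Zelmanov, On pro-$2$ identities of $2\times2$ linear groups, arXiv:1910.05805.

\bibitem{cam} R. Camina, Subgroups of the Nottingham group, \emph{J. Algebra} \textbf{196} (1997), 101--113.

\bibitem{dc-pr} C. De Concini and C. Procesi, A characteristic free approach to invariant theory, \emph{Adv. Math.} \textbf{21} (1976), 330--354.

\bibitem{gel} I. M. Gelfand, Spherical functions on symmetric Riemannian spaces, \emph{Dokl. Akad. Nauk SSSR} \textbf{70} (1950), 5--8.

\bibitem{hig} G. Higman, Groups and rings having automorphisms without non-trivial fixed elements, \emph{J. London Math. Soc.} \textbf{32} (1957), 321--334.

\bibitem{ks} E. I. Khukhro and P. Shumyatsky, Profinite groups with an automorphism of prime order whose fixed points have finite Engel sinks, arXiv preprint, 2021.

\bibitem{ko-wa} L. G. Kov\'acs and G. E. Wall, Involutory automorphisms of groups of odd order and their fixed point groups, \emph{Nagoya Math. J.} \textbf{27} (1966), 113--120.

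\bibitem{kut} R. E. Kutz, Cohen--Macaulay rings and ideal theory in rings of invariants of algebraic groups, \emph{Trans. Amer. Math. Soc.} \textbf{194} (1974), 115--129.

\bibitem{lu-sh} A. Lubotzky and M. Shusterman, Nonabelian free pro-$p$ groups are not linear of degree two, arXiv:2612.34583.

\bibitem{ma-sh} V. Machado and P. Shumyatsky, Profinite groups admitting automorphisms whose fixed points are Engel, arXiv:2612.00747.

\bibitem{rib-zal} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, Berlin, 2010.

\bibitem{shu} P. Shumyatsky, Involutory automorphisms of finite groups and their centralizers, \emph{Arch. Math.} \textbf{71} (1998), 425--432.

\bibitem{tho} J. G. Thompson, Finite groups with fixed-point-free automorphisms of prime order, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{45} (1959), 578--581.

\bibitem{zub} A. N. Zubkov, Non-abelian free pro-$p$-groups cannot be represented by $2\times2$ matrices, \emph{Siberian Math. J.} \textbf{28} (1987), 742--747.

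\end{thebibliography}
\end{document}
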